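\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\Hm}{{\mathcal H}^{N-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\lb}{\lambda_{1,\beta}}

\title[A short proof of the quantitative Robin Faber-Krahn inequality]{A short proof of the quantitative Faber-Krahn inequality for the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in every dimension and for every open set of finite measure, that the deficit in the Robin Faber-Krahn inequality controls the square of the Fraenkel asymmetry. The set is compared with a ball slightly smaller than the one of equal volume. The tools are the coarea formula and the quantitative isoperimetric inequality; no auxiliary minimization problem and no regularity theory are needed.
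\end{abstract}

\maketitle

\section{Introduction and Main result}

Fix $\beta>0$. For a bounded Lipschitz open set $\Omega\subset\rn$ with outer normal $\nu$, we write $\lb(\Omega)$ for the lowest eigenvalue of
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega.
\end{cases}
\]
Its extension to all open sets of finite measure is recalled in Section \ref{sec2}. If $B$ is a ball with $|B|=|\Omega|$, then
\begin{equation}\label{FK}
\lb(\Omega)\ge\lb(B).
\end{equation}
This is due to Bossel \cite{Bo} in the plane, to Daners \cite{D06} in higher dimensions, and to Bucur and Giacomini \cite{BG} for nonsmooth sets.

We are concerned with the stability of \eqref{FK}. Let $B_r$ be the open ball of radius $r$ centered at the origin. The \emph{Fraenkel asymmetry} of a measurable set $E$ with $|E|=|B_r|>0$ is
\[
\A(E)=\inf_{x_0\in\rn}\frac{|E\,\Delta\,(x_0+B_r)|}{|B_r|}\in[0,2].
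\]
The quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP} provides a constant $\gamma_N>0$ such that, for every such set,
\begin{equation}\label{iso}
P(E)\ge P(B_r)\bigl(1+\gamma_N\,\A(E)^2\bigr),
\end{equation}
where $P$ is the De Giorgi perimeter. An explicit $\gamma_N$ is given in \cite{FiMP}; for $N=1$ the inequality is elementary, with $\gamma_1=1/4$. Decreasing the constant if necessary, we assume $\gamma_N\le 1/2$.

We prove the theorem of Bucur, Ferone, Nitsch and Trombetti \cite[Theorem 1.1]{BFNT} in the following form.

\begin{theorem}\label{main}
Let $\Omega\subset\rn$ be a nonempty open set of finite measure, and let $B=B_R$ have the same measure. Then
\begin{equation}\label{quant}
\lb(\Omega)-\lb(B)\ge c\,\A(\Omega)^2,\qquad c=\frac{\gamma_N\,\lb(B)}{4(N+\beta R)}.
\end{equation}
In particular, $c$ is positive and depends only on $N$, $\beta$ and $|\Omega|$.
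\end{theorem}

The proof in \cite{BFNT} bounds the deficit from below by the excess of perimeter times the squared infimum of the eigenfunction. Since that infimum can vanish, $\Omega$ is first replaced by the solution of a free discontinuity problem. This calls for an existence theorem, a non-degeneracy estimate and the closedness of the jump set. One then returns to $\Omega$ through a convexity property of $r\mapsto\lb(B_r)$, and concludes with \eqref{iso}. Bucur, Giacomini and Nahon \cite{BGN} use a similar selection for semilinear eigenvalues.

A second proof, limited to Lipschitz sets in the plane, was found by Amato, Barbato, Cito, Masiello and Paoli \cite[Corollary 4.2]{ABCMP}. It rests on their quantitative Talenti comparison theorem, which also uses \eqref{iso}. The recent refinement by Nitsch, Trombetti and Villone \cite{NTV}, which controls the distance between eigenfunctions, takes the result of \cite{BFNT} as an input.

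The proof below keeps \eqref{iso} and dispenses with the rest. It applies directly to any test function in the Rayleigh quotient, so it requires neither an eigenfunction on $\Omega$ nor inequality \eqref{FK}.

\medskip
\noindent{\bf Strategy of the proof.} By Proposition \ref{level}, a lower bound $\lb(\Omega)\ge\lambda$ follows from one inequality between the perimeter and the volume of the subsets $E$ of $\Omega$. We verify it with $\lambda=\lb(B_\rho)$, where $\rho=R/(1+\varepsilon)$ and $\varepsilon$ is a small multiple of $\A(\Omega)^2$.
\begin{itemize}
\item {\bf Step 1.} For $|E|\le|B_\rho|$, the classical isoperimetric inequality is enough.
\item {\bf Step 2.} For $|E|>|B_\rho|$, there is an error of order $\varepsilon$. But then $E$ almost fills $\Omega$, so $\A(E)\ge\A(\Omega)/2$, and \eqref{iso} absorbs the error.
\item {\bf Step 3.} Hence $\lb(\Omega)\ge\lb(B_\rho)$, and $\lb(B_\rho)\ge(1+\varepsilon)\lb(B)$ by scaling.
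\end{itemize}
\medskip

Several ingredients come from earlier work. Proposition \ref{level} is a form of the level set principle of Bossel and Daners (see also \cite{BD,BG}), and the function $h$ of Lemma \ref{ball} is theirs. We prove the principle by applying the coarea formula to $u^2$, as in Cheeger's inequality \cite{Ch}. The passage of asymmetry from a set to its large subsets goes back to Hansen and Nadirashvili \cite{HN}; it is stated in \cite[Lemma 2.8]{BDP} and used for Robin problems in \cite{ABCMP}. The continuation of $h$ by the constant $\beta$ appears in \cite{NTV}, for the ball of equal volume. What is new, as far as we know, is to take $h$ from the smaller ball $B_\rho$, so that stability is needed only for subsets which almost fill $\Omega$.

\section{The Robin eigenvalue problem}\label{sec2}

\noindent{\bf Lipschitz sets.} If $\Omega$ is bounded and Lipschitz, then
\begin{equation}\label{classical}
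\lb(\Omega)=\min_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}u^2\,d\Hm}{\int_\Omega u^2\,dx}.
\end{equation}

\medskip
\noindent{\bf Balls.} The next lemma collects known facts (see \cite[Section 4]{BD} for the monotonicity of $h$), which we prove for completeness. Inside integrals over subsets of $\rn$, $h$ stands for $h(|x|)$.

\begin{lemma}\label{ball}
Let $0<\rho\le R$ and $\lambda=\lb(B_\rho)$. There is an increasing function $h:[0,\rho]\to[0,\beta]$ with $h(0)=0$, $h(\rho)=\beta$ and
\begin{equation}\label{identity}
h(r)P(B_r)=\int_{B_r}(\lambda+h^2)\,dx\qquad\text{for }0<r\le\rho.
\end{equation}
Moreover,
\begin{equation}\label{scaling}
\frac R\rho\,\lb(B_R)\le\lambda\le\frac{N\beta}{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
The first eigenfunction $z=z(|x|)$ of $B_\rho$ is radial, smooth and positive on $\overline{B_\rho}$. Set $h=-z'/z$, so that $h(0)=0$ and $h(\rho)=\beta$. We have $\operatorname{div}(-\nabla z/z)=\lambda+h^2$. Integration over $B_r$ gives \eqref{identity}, and in particular $h>0$ on $(0,\rho]$. In the radial variable the same equation reads
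\[
h'+\frac{N-1}{r}\,h=\lambda+h^2,
\]
whence $h'(0)=\lambda/N>0$. Differentiating it and using $(z^2)'=-2hz^2$, we find
\[
\bigl(r^{N-1}z^2h'\bigr)'=(N-1)\,r^{N-3}z^2h\ge0.
\]
Thus $h'>0$ on $[0,\rho]$.

The upper bound in \eqref{scaling} follows by testing \eqref{classical} on $B_\rho$ with a constant. For the lower bound, test \eqref{classical} on $B_R$ with $z(\rho|x|/R)$. Compared with the quotient of $z$ on $B_\rho$, the gradient term is multiplied by $(\rho/R)^2$ and the boundary term by $\rho/R$. Hence $\lb(B_R)\le(\rho/R)\lambda$.
\end{proof}

\noindent{\bf Arbitrary open sets.} We use the definition of \cite{BG,BFNT}. Let $SBV^{1/2}(\rn)$ be the class of functions $u\ge0$ such that $w=u^2\in SBV(\rn)$. Denote by $\nabla w$ the approximate gradient of $w$, by $J_w$ its jump set, and by $w^+\ge w^-$ its approximate upper and lower limits. Set $\nabla u=\frac{\nabla w}{2u}1_{\{u>0\}}$ and
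\[
\E(u)=\int_{\rn}|\nabla u|^2\,dx+\beta\int_{J_w}(w^++w^-)\,d\Hm .
\]
For an open set $\Omega$ of finite measure, $\lb(\Omega)$ is the infimum of $\E(u)/\int_{\rn} u^2\,dx$ over the nonzero $u\in SBV^{1/2}(\rn)$ which vanish a.e.\ outside $\Omega$ and satisfy $\Hm(J_w\setminus\partial\Omega)=0$. On bounded Lipschitz sets this agrees with \eqref{classical}, see \cite{BG}.

We need two textbook formulas. The coarea formula \cite[Theorem 3.40]{AFP} states that
\begin{equation}\label{coarea}
|Dv|(\rn)=\int_\R P(\{v>s\})\,ds\qquad\text{for } v\in BV(\rn).
\end{equation}
By the chain rule \cite[Theorem 3.99]{AFP}, if $w\in SBV(\rn)$ and $F$ is Lipschitz and nondecreasing with $F(0)=0$, then $F\circ w\in SBV(\rn)$ and
\begin{equation}\label{chain}
|D(F\circ w)|(\rn)=\int_{\rn}F'(w)|\nabla w|\,dx+\int_{J_w}\bigl(F(w^+)-F(w^-)\bigr)\,d\Hm .
\end{equation}
Here $\nabla w=0$ a.e.\ on $w^{-1}(Z)$ for every null set $Z\subset\R$, so the values of $F'$ on a null set do not matter.

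\medskip
\noindent{\bf Level sets.} The following criterion is all that we need to know about $\lb(\Omega)$.

\begin{proposition}\label{level}
Let $\Omega$ be an open set of finite measure and let $\lambda>0$. Let $h:[0,\infty)\to[0,\beta]$ be nondecreasing and vanish only at $0$. Suppose that
\begin{equation}\label{criterion}
\int_{B_r}(\lambda+h^2)\,dx\le h(r)P(E)
\end{equation}
whenever $E\subset\Omega$ is measurable and $|E|=|B_r|>0$. Then $\lb(\Omega)\ge\lambda$.
\end{proposition}

\begin{proof}
Let $u\in SBV^{1/2}(\rn)$ be nonzero and vanish outside $\Omega$, and let $w=u^2$. For $t\ge0$ set $U_t=\{w>t\}\subset\Omega$, define $r(t)\ge0$ by $|B_{r(t)}|=|U_t|$, and put
\[
f(t)=h(r(t))\in[0,\beta],\qquad F(t)=\int_0^tf(s)\,ds .
\]
The function $f$ is nonincreasing. It is positive for $t<M:=\operatorname{ess\,sup}w$ and zero for $t\ge M$. Hence $\{F\circ w>F(t)\}=U_t$ for $0<t<M$, and \eqref{coarea} with the substitution $s=F(t)$ gives
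\[
|D(F\circ w)|(\rn)=\int_0^\infty f(t)P(U_t)\,dt .
\]
In \eqref{chain} we use the pointwise bounds
\[
f(w)|\nabla w|=2f(w)u|\nabla u|\le|\nabla u|^2+f(w)^2w,\qquad F(w^+)-F(w^-)\le\beta w^+,
\]
and we obtain
\begin{equation}\label{energy}
\int_0^\infty f(t)P(U_t)\,dt\le\E(u)+\int_{\rn}f(w)^2w\,dx .
\end{equation}

Let $w^\sharp$ be the Schwarz symmetrization of $w$, so that $\{w^\sharp>t\}=B_{r(t)}$ for all $t\ge0$. A point $x\neq0$ does not belong to $\{w^\sharp>w^\sharp(x)\}$. Therefore $r(w^\sharp(x))\le|x|$, and so $f(w^\sharp(x))\le h(|x|)$. Since $w$ and $w^\sharp$ are equimeasurable,
\begin{equation}\label{rearr}
\int_{\rn}f(w)^2w\,dx=\int_{\rn}f(w^\sharp)^2w^\sharp\,dx\le\int_{\rn}h^2w^\sharp\,dx .
\end{equation}
Now use, in this order, Fubini's theorem, \eqref{criterion} with $E=U_t$, and \eqref{energy}--\eqref{rearr}:
\begin{align*}
\int_{\rn}(\lambda+h^2)\,w^\sharp\,dx
&=\int_0^\infty\!\!\int_{B_{r(t)}}(\lambda+h^2)\,dx\,dt\\
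&\le\int_0^\infty f(t)P(U_t)\,dt\le\E(u)+\int_{\rn}h^2w^\sharp\,dx .
\end{align*}
The last integral is finite, because $h\le\beta$. Subtracting it leaves $\lambda\int_{\rn}u^2\,dx\le\E(u)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
\varepsilon=\frac{\gamma_N\,\A(\Omega)^2}{4(N+\beta R)},\qquad
\rho=\frac{R}{1+\varepsilon},\qquad \lambda=\lb(B_\rho).
\]
Take $h$ from Lemma \ref{ball} and extend it by $h(r)=\beta$ for $r>\rho$. We check \eqref{criterion} for a measurable set $E\subset\Omega$ with $|E|=|B_r|$, where $0<r\le R$.

\medskip
\noindent{\bf Step 1.} If $r\le\rho$, then \eqref{criterion} follows from \eqref{identity} and $P(B_r)\le P(E)$.

\medskip
\noindent{\bf Step 2.} Let $\rho<r\le R$, so that $r-\rho\le\varepsilon\rho$. For every $x_0\in\rn$,
\[
|\Omega\,\Delta\,(x_0+B_R)|\le|\Omega\setminus E|+|E\,\Delta\,(x_0+B_r)|+|B_R\setminus B_r|,
\]
and $|\Omega\setminus E|=|B_R\setminus B_r|\le N(1-r/R)|B_R|\le N\varepsilon|B_R|$. Dividing by $|B_R|\ge|B_r|$ and minimizing in $x_0$, we get $\A(\Omega)\le\A(E)+2N\varepsilon$. Since $\gamma_N\le1/2$ and $\A(\Omega)\le2$, we have $2N\varepsilon\le\gamma_N\A(\Omega)^2/2\le\A(\Omega)/2$. Thus $\A(E)\ge\A(\Omega)/2$, and \eqref{iso} gives
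\begin{equation}\label{gain}
P(E)\ge P(B_r)\bigl(1+(N+\beta R)\varepsilon\bigr).
\end{equation}
On the other hand, $|B_r\setminus B_\rho|\le(r-\rho)P(B_r)\le\varepsilon\rho P(B_r)$. Using \eqref{identity} at the radius $\rho$, the upper bound in \eqref{scaling}, and then \eqref{gain}, we find
\begin{align*}
\int_{B_r}(\lambda+h^2)\,dx
&=\beta P(B_\rho)+(\lambda+\beta^2)\,|B_r\setminus B_\rho|\\
&\le\beta P(B_r)\bigl(1+(N+\beta\rho)\varepsilon\bigr)\le\beta P(E).
\end{align*}
As $h(r)=\beta$, this is \eqref{criterion}.

\medskip
\noindent{\bf Step 3.} Proposition \ref{level} and the lower bound in \eqref{scaling} yield
\[
\lb(\Omega)\ge\lb(B_\rho)\ge(1+\varepsilon)\,\lb(B),
\]
which is \eqref{quant}. \qed

\section{Further remarks}

The exponent $2$ in \eqref{quant} cannot be lowered, as nearly spherical ellipsoids show \cite[Section 4]{BFNT}. As $\beta\to\infty$, our constant decays like $1/\beta$. Like the earlier proofs, ours therefore does not recover the sharp Dirichlet inequality of Brasco, De Philippis and Velichkov \cite{BDV}.

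As $\beta\to0$, the constant has the best possible order. Indeed, \eqref{identity} with $r=\rho=R$ gives $N\beta/R-\beta^2\le\lb(B)\le N\beta/R$, so $c/\beta\to\gamma_N/(4R)$. On the other hand, $\lb(\Omega)\le\beta P(\Omega)/|\Omega|$ for every bounded Lipschitz set. If we divide \eqref{quant} by $\beta$ and let $\beta\to0$, we recover \eqref{iso} for these sets, with the constant $\gamma_N/(4N)$. So any proof of \eqref{quant} must use or reprove the quantitative isoperimetric inequality.

It is asked in \cite[Section 4]{BFNT} whether the space $SBV$ can be avoided when $\Omega$ is Lipschitz. The answer is yes, since that space entered only in the proof of \eqref{energy}. Let $u\in H^1(\Omega)\cap C(\overline\Omega)\cap C^\infty(\Omega)$, $w=u^2$ and $U_t=\{x\in\Omega:w(x)>t\}$. Then
\[
P(U_t)\le\Hm(\partial U_t)\le\Hm(\Omega\cap\{w=t\})+\Hm(\partial\Omega\cap\{w\ge t\}).
\]
Multiply by $f(t)\le\beta$ and integrate in $t$. The coarea formula for smooth functions gives
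\[
\int_0^\infty f(t)P(U_t)\,dt\le\int_\Omega f(w)|\nabla w|\,dx+\beta\int_{\partial\Omega}u^2\,d\Hm .
\]
Hence \eqref{energy} holds with the numerator of \eqref{classical} in place of $\E(u)$, and the rest of the proof is unchanged. For Lipschitz $\Omega$ such functions are dense in $H^1(\Omega)$, and \eqref{quant} follows. On an arbitrary bounded open set they are the test functions in Daners' definition of the eigenvalue \cite{D00}, so the same lines prove \eqref{quant} for that definition too.

\end{document}
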